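\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amsthm, amssymb, mathtools, enumitem, bm}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comp}{\mathsf{c}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\Exp}[1]{\exp\left(#1\right)}
\newcommand{\ball}[1]{B_{#1}^\square}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Concentration via small tilts: a short proof for metastable wells of the exponential random graph model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Winstein \cite{Win} used metastable mixing of the Glauber dynamics to prove a concentration inequality for Lipschitz observables
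of the ferromagnetic exponential random graph model in a metastable well.
We give a short static proof of a stronger inequality.
The conditioned measure is compared with its small exponential tilts by resampling a single edge in an optimal coupling.
The only result about the model which we quote is the classical large deviations theorem of Chatterjee and Diaconis.
Local and global observables are treated together, and both error terms in the bound of \cite{Win} disappear.
Adding weights to the same argument gives Gaussian tails at the scale of the $\ell^2$ norm of the Lipschitz vector, as predicted in \cite{Win}.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

An exponential random graph model (ERGM) weights each graph according to how often it contains a few small patterns.
Let $\Omega = \{0,1\}^{\binom{[n]}{2}}$ be the set of simple graphs on $[n] = \{1,\dotsc,n\}$.
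We view $x \in \Omega$ both as a set of edges and as a symmetric matrix $(x_{ab})$ with zero diagonal.
Fix finite simple graphs $G_i = (V_i,E_i)$ with $m_i = |E_i|$ edges, for $0 \leq i \leq K$, where $G_0$ is a single edge.
Fix also \emph{ferromagnetic} parameters $\beta_0 \in \R$ and $\beta_1,\dotsc,\beta_K \geq 0$.
The ERGM is the probability measure
\begin{equation*}
    \tilde{\mu}(x) = \frac{e^{H(x)}}{Z_n},
    \qquad
    H(x) = \sum_{i=0}^K \frac{\beta_i}{n^{|V_i|-2}} N_{G_i}(x).
\end{equation*}
As in \cite[Section 3]{Win}, $N_G(x)$ counts the homomorphisms from $G = (V,E)$ to $x$,
that is, the maps $\sigma : V \to [n]$ which send every edge of $G$ to an edge of $x$.

\subsection{Macroscopic and microscopic behavior}

On the macroscopic scale, the model is governed by the function
\begin{equation*}
    L_{\bm\beta}(q) = \sum_{i=0}^K \beta_i q^{m_i} - I(q),
    \qquad
    I(q) = \tfrac{1}{2} q \log q + \tfrac{1}{2} (1-q) \log (1-q),
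    \qquad q \in [0,1].
\end{equation*}
Its global maximizers lie in $(0,1)$, because $I$ has infinite slope at both endpoints.
Write $M_{\bm\beta}$ for the set of these maximizers, and $U_{\bm\beta}$ for the subset on which $L_{\bm\beta}'' < 0$.
The \emph{cut distance} from $x$ to the constant graphon with value $q$ is
\begin{equation*}
    \| x - q \|_\square = \frac{1}{n^2} \max_{S,T \subseteq [n]} \Bigg| \sum_{a \in S,\, b \in T} (x_{ab} - q) \Bigg|.
\end{equation*}
Chatterjee and Diaconis \cite{CD} showed that, for a typical sample, this distance is small for some $q \in M_{\bm\beta}$.

Microscopic questions concern the fluctuations of observables $f : \Omega \to \R$.
Let $x^{+e}$ and $x^{-e}$ denote $x$ with the edge $e$ added and removed, and put $\partial_e f(x) = f(x^{+e}) - f(x^{-e})$.
We call $f$ \emph{$v$-Lipschitz} if $|\partial_e f(x)| \leq v_e$ for all $e$ and $x$.
In the subcritical regime, where $L_{\bm\beta}$ has a single local maximizer and this is nondegenerate,
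the Glauber dynamics mixes rapidly \cite{BBS}.
Ganguly and Nam \cite{GN} used this to obtain Gaussian tails for such $f$ at scale $\sqrt{\|v\|_1 \|v\|_\infty}$.

\subsection{Concentration inside a metastable well}

When $L_{\bm\beta}$ has several local maximizers, mixing is slow and phases may coexist, so one studies a single well at a time.
Throughout the article we fix $p \in U_{\bm\beta}$ and set
\begin{equation*}
    \ball{\delta} = \{ x \in \Omega : \| x - p \|_\square < \delta \},
    \qquad
    \mu = \tilde{\mu}[\, \cdot \mid \ball{\eta}],
\end{equation*}
where $\eta > 0$ is the radius of the well.
In tail bounds it is understood that $\ball{\eta}$ is nonempty and that $v \neq 0$.
Answering a question of Bresler, Nagaraj, and Nichani \cite{BNN}, Winstein proved the following.

\begin{theorem}[Theorem 5.1 of \cite{Win}]
\label{thm:winstein}
There are $\eta, C, c > 0$, not depending on $n$, such that for all $v$-Lipschitz $f$ and all $\lambda \in [0, c\|v\|_1]$,
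\begin{equation*}
    \mu[|f - \E_\mu f| > \lambda] \leq 2 \Exp{- c \cdot \max \left\{ \frac{\lambda^2}{n^2 \|v\|_\infty^2},\,
    \frac{\lambda^2}{\|v\|_1 \|v\|_\infty} - \Exp{\frac{C \lambda}{\|v\|_\infty} - cn} \right\}} + e^{-cn}.
\end{equation*}
\end{theorem}

This inequality is an input to later work such as \cite{WinCLT,WinWas}, and the original proof is the only one we know of.
It has four components.
A set of graphs with well-behaved local subgraph counts is shown to be typical in \cite{BNN},
by a cavity argument for degrees followed by a fixed point argument for codegrees.
The dynamics remains in such a set for a long time, and contracts neighboring states there, by \cite{BBS}.
A large connected subset of good starting states is then built in \cite{Win}, so that path coupling applies.
Finally, two different theorems turn mixing into concentration:
an extension of \cite{Cha} for local observables, and a result of \cite{BBL} for global ones.
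We do not invoke any of these results.

\subsection{Statement of results and some proof ideas}

\subsubsection{Concentration inequalities}

\begin{theorem}[Informal, see Theorem \ref{thm:main}]
\label{thm:main_informal}
For every small $\eta > 0$ there is $c > 0$ such that, for all $v$-Lipschitz $f$ and all $\lambda \geq 0$,
\begin{equation*}
    \mu[|f - \E_\mu f| > \lambda] \leq 2 \Exp{- \frac{c \lambda^2}{\|v\|_1 \|v\|_\infty}}.
\end{equation*}
\end{theorem}

Since $\|v\|_1 \leq n^2 \|v\|_\infty$, both entries of the maximum in Theorem \ref{thm:winstein} are at most
$\lambda^2 / (\|v\|_1 \|v\|_\infty)$.
So Theorem \ref{thm:main_informal} implies Theorem \ref{thm:winstein} in full.

It is remarked in \cite[Section 1.3]{Win} that the right scale should be $\|v\|_2$, as it is for independent edges,
but that the methods there do not appear to reach it.
A short addition to our proof does.

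\begin{theorem}[Informal, see Theorem \ref{thm:l2}]
\label{thm:l2_informal}
Theorem \ref{thm:main_informal} remains true with $\|v\|_2^2$ in place of $\|v\|_1 \|v\|_\infty$.
\end{theorem}

\subsubsection{Some proof ideas}

The derivative of $\log \E_\mu e^{\theta f}$ is the mean of $f$ under the tilted measure proportional to $e^{\theta f} \mu$.
It therefore suffices to couple $\mu$ closely with its tilts.
Three observations make this easy.

First, only tilts with $|\theta| \|v\|_\infty$ below a small constant are needed.
These change the energy of a vertex by a small multiple of $n$, and that of the graph by a small multiple of $n^2$.
Hence one good set is typical for all of them.
Its complement then affects only a comparison of means, and costs a factor $1 + o(1)$ in the moment generating function.
This is why one argument covers all observables.

Second, the good set does not have to be connected.
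The second derivatives of a ferromagnetic Hamiltonian are nonnegative and increasing.
So any two good graphs can be compared through their intersection, even when that lies far outside the well.

Third, resampling the edges at \emph{two} vertices controls degrees and codegrees at once.
The typicality of the good set then reduces to a maximization over probability measures on four points.

The tools have a history.
Comparing measures through their one-site conditional laws is due to Dobrushin \cite{Dob},
and improving an optimal coupling by local resampling is the method of Dobrushin and Shlosman \cite{DS}.
Dobrushin's condition is known to give Gaussian concentration \cite{Kul},
and relaxed versions of it have been used in low-temperature phases \cite{BKMP}.
Under a global Dobrushin condition, the comparison is integrated along tilts in \cite{LSSX}.
Small tilts of subcritical ERGMs by subgraph counts are studied in \cite{LLL1}.
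Our contraction constant is the one found in \cite{BBS}.
The path through the intersection of two graphs appears in \cite{LLL2}, for a sparse model whose good set is closed under deleting edges.
The idea of removing a vertex and comparing its free energy with $L_{\bm\beta}$ is the cavity method of \cite{BNN},
and Section \ref{sec:large} is a two-vertex version of it which allows for a tilt.
Conditional laws of one or two rows of the adjacency matrix are also analyzed, at criticality, in \cite{MZ}.

\subsection{Outline of the paper}

Section \ref{sec:review} recalls the standard macroscopic facts.
Section \ref{sec:general} proves a general bound on moment generating functions, with no reference to graphs.
In Section \ref{sec:main} we check its two hypotheses for the ERGM, which proves Theorems \ref{thm:winstein} and \ref{thm:main_informal}.
Section \ref{sec:l2} is needed only for Theorem \ref{thm:l2_informal}.

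\section{Review of the exponential random graph model}
\label{sec:review}

Terms of $H$ with $\beta_i = 0$ or $m_i = 0$ are constant, and terms with $m_i = 1$ can be merged with the term $i = 0$.
So we assume that $\beta_i > 0$ and $m_i \geq 2$ for all $i \geq 1$, allowing $K = 0$.
Since $L_{\bm\beta}''(p) < 0$, the point $p$ is isolated in $M_{\bm\beta}$.
From now on we fix any radius $\eta$ with
\begin{equation}
\label{eq:eta}
    0 < \eta < \eta_0 \coloneqq \inf \{ |q - p| : q \in M_{\bm\beta} \setminus \{p\} \},
\end{equation}
where $\inf \varnothing = \infty$.
Constants implicit in $O(\cdot)$ depend only on the graphs $G_i$, on $\bm\beta$, and on $p$.
The threshold in ``for large $n$'' may also depend on $\eta$ and on the small parameters in use, but never on an observable or a tilt.

\subsection{Counting homomorphisms}

A bilinear form on a product of cubes attains its extrema at vertices.
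Thus for all $y, z \in [0,1]^n$,
\begin{equation}
\label{eq:bilinear}
    \Bigg| \frac{1}{n^2} \sum_{a,b \in [n]} y_a z_b (x_{ab} - p) \Bigg| \leq \| x - p \|_\square.
\end{equation}
This gives the usual counting lemma \cite{LS}, which we need with vertex weights.

\begin{lemma}
\label{lem:counting}
Let $F = (V,E)$ be a simple graph, and for each $u \in V$ let $\omega_u : [n] \to [0,1]$ have average $\bar{\omega}_u$.
If $\sigma : V \to [n]$ is a uniformly random map and $x \in \ball{\delta}$, then
\begin{equation*}
    \Bigg| \E \Bigg[ \prod_{u \in V} \omega_u(\sigma(u)) \prod_{\{u,u'\} \in E} x_{\sigma(u)\sigma(u')} \Bigg]
    - p^{|E|} \prod_{u \in V} \bar{\omega}_u \Bigg| \leq |E| \, \delta.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:counting}]
Replace the factors $x_{\sigma(u)\sigma(u')}$ by $p$ one at a time.
At the step for $\{u,u'\}$, condition on the values of $\sigma$ at all other vertices.
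No other factor involves both $\sigma(u)$ and $\sigma(u')$, so by \eqref{eq:bilinear} the expectation changes by at most $\delta$.
\end{proof}

\subsection{Large deviations principle}

The following is the one result about the ERGM which we use without proof.

\begin{theorem}[Theorems 3.1, 3.2, and 4.1 of \cite{CD}]
\label{thm:ldp}
We have $n^{-2} \log Z_n \to \max L_{\bm\beta}$.
Moreover, for every $\delta > 0$ there are $C, c > 0$ such that, for all $n$,
\begin{equation*}
    \tilde{\mu} \Big[ \Big\{ x : \inf_{q \in M_{\bm\beta}} \| x - q \|_\square \geq \delta \Big\} \Big] \leq C e^{-c n^2}.
\end{equation*}
\end{theorem}

This bound survives the conditioning, even when several phases coexist.

\begin{corollary}
\label{cor:ldp}
For every $\delta > 0$ there is $c(\delta) > 0$ such that $\mu[(\ball{\delta})^\comp] \leq e^{-c(\delta) n^2}$ for large $n$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:ldp}]
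We may assume that $\delta < \eta_0 - \eta$.
Each graph in $\ball{\eta} \setminus \ball{\delta}$ is then at distance at least $\delta$ from every $q \in M_{\bm\beta}$,
so $\tilde{\mu}[\ball{\eta} \setminus \ball{\delta}] \leq C e^{-cn^2}$.
It remains to see that $\tilde{\mu}[\ball{\eta}] \geq e^{-o(n^2)}$.

Let $\pi$ be the Erd\H{o}s--R\'enyi measure $\mathcal{G}(n,p)$, and let $\zeta \in (0,\eta)$.
Hoeffding's inequality and a union bound over the $4^n$ pairs $(S,T)$ give $\pi[\ball{\zeta}] \to 1$.
For $x \in \ball{\zeta}$ and large $n$, counting edges gives $\log \pi(x) = n^2 (I(p) + O(\zeta))$,
and so $H(x) - \log \pi(x) = n^2 (L_{\bm\beta}(p) + O(\zeta))$ by Lemma \ref{lem:counting}.
Therefore
\begin{equation*}
    \tilde{\mu}[\ball{\eta}] \geq Z_n^{-1} \, e^{n^2 (L_{\bm\beta}(p) - O(\zeta))} \, \pi[\ball{\zeta}] = e^{-n^2 (O(\zeta) + o(1))},
\end{equation*}
and $\zeta$ is arbitrarily small.
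\end{proof}

\section{Concentration via small tilts}
\label{sec:general}

In this section $\mu$ may be any probability measure on a finite cube $\{0,1\}^{\mathcal{E}}$.
For $x$ in its support and $e \in \mathcal{E}$, let
\begin{equation*}
    \mu_e(x) = \frac{\mu(x^{+e})}{\mu(x^{+e}) + \mu(x^{-e})}
\end{equation*}
be the conditional probability of a $1$ at $e$ given the other coordinates.
For a function $g$ on the cube, let $\mu^g$ be the probability measure proportional to $e^g \mu$.
For weights $w_e \geq 0$, put $\dist_w(x,y) = \sum_e w_e |x_e - y_e|$.
Constant weights suffice for the main theorem.
Finally, let $\phi(t) = e^t/(1+e^t)$, so that $\phi' = \phi(1-\phi) \leq \frac{1}{4}$.

\begin{theorem}
\label{thm:general}
Let $g$ be $v$-Lipschitz, and let $w_e \geq v_e$ for all $e$.
Suppose that a subset $\Gamma$ of the support of $\mu$ satisfies the following two conditions, for some $\kappa \in (0,1]$ and $\xi \geq 0$.
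\begin{enumerate}[label=(A\arabic*)]
    \item
    \label{cond:large}
    The set $\Gamma$ is typical along the tilt: $\mu^{sg}[\Gamma^\comp] \leq \xi$ for all $s \in [0,1]$.
    \item
    \label{cond:contract}
    The conditional probabilities contract on $\Gamma$:
    \begin{equation*}
        \sum_e w_e |\mu_e(x) - \mu_e(y)| \leq (1 - \kappa) \, \dist_w(x,y) \qquad \text{for all } x, y \in \Gamma.
    \end{equation*}
\end{enumerate}
Then
\begin{equation*}
    \log \E_\mu \big[ e^{g - \E_\mu g} \big] \leq \frac{\langle v, w \rangle}{8 \kappa} + \frac{2 \xi \|w\|_1}{\kappa}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $s \in [0,1]$ and put $\nu = \mu^{sg}$.
Choose a coupling of $X \sim \mu$ and $Y \sim \nu$ which minimizes $W = \E[\dist_w(X,Y)]$.
Given $e$, take an independent uniform variable $U \in [0,1]$,
and replace $X_e$ and $Y_e$ by the indicators of $\{U \leq \mu_e(X)\}$ and $\{U \leq \nu_e(Y)\}$.
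The result is another coupling of $\mu$ and $\nu$, in which no other coordinate has changed.
By minimality,
\begin{equation}
\label{eq:resample}
    w_e \, \P[X_e \neq Y_e] \leq w_e \, \E |\mu_e(X) - \nu_e(Y)|.
\end{equation}

Next, $|\nu_e(y) - \mu_e(y)| \leq s v_e / 4$ for every $y$ in the support.
Indeed, if both $y^{+e}$ and $y^{-e}$ are in the support, then the two probabilities are values of $\phi$ at points which differ by $s \, \partial_e g(y)$.
Otherwise they are equal.

Now sum \eqref{eq:resample} over $e$.
By \ref{cond:large}, both $X$ and $Y$ lie in $\Gamma$ except with probability at most $2\xi$.
So \ref{cond:contract} gives
\begin{equation*}
    W \leq \frac{s}{4} \langle v, w \rangle + \E \sum_e w_e |\mu_e(X) - \mu_e(Y)|
    \leq \frac{s}{4} \langle v, w \rangle + (1 - \kappa) W + 2 \xi \|w\|_1.
\end{equation*}
Since $|g(x) - g(y)| \leq \dist_w(x,y)$, it follows that
\begin{equation*}
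    \frac{d}{ds} \log \E_\mu \big[ e^{s (g - \E_\mu g)} \big] = \E_\nu g - \E_\mu g \leq W
    \leq \frac{s \langle v, w \rangle}{4 \kappa} + \frac{2 \xi \|w\|_1}{\kappa}.
\end{equation*}
Integrating over $s \in [0,1]$ completes the proof.
\end{proof}

\section{Proof of main theorem}
\label{sec:main}

We return to the conditioned ERGM.
Here is the formal version of Theorem \ref{thm:main_informal}.

\begin{theorem}
\label{thm:main}
Let $p \in U_{\bm\beta}$, let $\eta$ satisfy \eqref{eq:eta}, and let $\mu$ be the ERGM conditioned on $\ball{\eta}$.
There is $c > 0$, depending only on the graphs $G_i$ and on $\bm\beta, p, \eta$, such that for every $v$-Lipschitz $f : \Omega \to \R$
and every $\lambda \geq 0$,
\begin{equation*}
    \mu[|f - \E_\mu f| > \lambda] \leq 2 \Exp{- \frac{c \lambda^2}{\|v\|_1 \|v\|_\infty}}.
\end{equation*}
\end{theorem}

If $M_{\bm\beta} = \{p\}$, we may take $\eta > 1$, so that $\mu = \tilde{\mu}$.
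The theorem thus also contains the subcritical inequality \cite[Theorem 1]{GN}.

\subsection{Overview of the proof}
\label{sec:overview}

For distinct $a, b \in [n]$, let $\tau^{ab}(x)$ be the empirical distribution of the $n-2$ pairs $(x_{ak}, x_{bk})$ with $k \notin \{a,b\}$.
This is a probability measure on $\{0,1\}^2$.
Let $\tau^*$ be the law of two independent Bernoulli variables with mean $p$.
Our good set is
\begin{equation*}
    \Gamma_\eps = \big\{ x \in \ball{\eps} : \| \tau^{ab}(x) - \tau^* \|_1 < \eps \text{ for all } a \neq b \big\}.
\end{equation*}
The next two propositions supply conditions \ref{cond:large} and \ref{cond:contract}.
They are proved in Sections \ref{sec:large} and \ref{sec:contract}.

\begin{proposition}[The good set is typical under small tilts]
\label{prop:large}
For every $\eps > 0$ there are $\theta_0, \alpha > 0$ such that the following holds for large $n$.
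If $g : \Omega \to \R$ satisfies $|\partial_e g| \leq \theta_0$ for all $e$, then $\mu^g[\Gamma_\eps^\comp] \leq e^{-\alpha n}$.
\end{proposition}

\begin{proposition}[Contraction between any two good graphs]
\label{prop:contract}
There are $\eps \in (0,\eta)$, $\rho \in (0,1)$, and $C_0 \geq 1$ such that the following holds for large $n$.
For any $x, y \in \Gamma_\eps$ there is a nonnegative matrix $A$, indexed by pairs of edges, such that
\begin{equation}
\label{eq:matrix}
    |\mu_e(x) - \mu_e(y)| \leq \sum_{e'} A_{ee'} |x_{e'} - y_{e'}| \quad \text{for all } e,
    \qquad
    \sum_e A_{ee'} \leq \rho \quad \text{for all } e'.
\end{equation}
Moreover, all entries of $A$ are at most $C_0/n$, and $A_{ee'} \leq C_0/n^2$ when $e \cap e' = \varnothing$.
\end{proposition}

The last sentence of Proposition \ref{prop:contract} is used only in Section \ref{sec:l2}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
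Since $|f - \E_\mu f| \leq \|v\|_1$, we may assume that $\lambda \leq \|v\|_1$.
Then $\lambda^2 / (\|v\|_1 \|v\|_\infty) \leq n^2$, so any bounded range of $n$ is covered by decreasing $c$.
We therefore take $n$ large.

Choose $\eps$ and $\rho$ by Proposition \ref{prop:contract}, and then $\theta_0$ and $\alpha$ by Proposition \ref{prop:large}.
Put
\begin{equation*}
    \kappa = 1 - \rho, \qquad c_1 = \min\{\theta_0, 4\kappa\}, \qquad \theta = \frac{c_1 \lambda}{\|v\|_1 \|v\|_\infty},
\end{equation*}
so that $\theta \|v\|_\infty \leq \theta_0$.
We apply Theorem \ref{thm:general} to the $\theta v$-Lipschitz functions $g = \pm \theta f$,
with $\Gamma = \Gamma_\eps$ and the constant weights $w_e = \theta \|v\|_\infty$.
Condition \ref{cond:large} holds with $\xi = e^{-\alpha n}$, and \ref{cond:contract} follows by summing \eqref{eq:matrix} over $e$.
Thus
\begin{equation*}
    \log \E_\mu \big[ e^{\pm \theta (f - \E_\mu f)} \big]
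    \leq \frac{\theta^2 \|v\|_1 \|v\|_\infty}{8 \kappa} + \frac{\theta_0 n^2 e^{-\alpha n}}{\kappa}
    \leq \frac{\theta \lambda}{2} + \log 2.
\end{equation*}
Markov's inequality gives $\mu[|f - \E_\mu f| > \lambda] \leq 4 e^{-\theta \lambda / 2}$.
A probability is at most its square root, so it is also at most $2 e^{-\theta \lambda / 4}$.
This is the claim with $c = c_1/4$.
\end{proof}

\subsection{The good set is typical under small tilts}
\label{sec:large}

Write $d_u$ for the degree of a vertex $u \in V_i$ in $G_i$.
As we will see, a vertex of degree $qn$ in a graph close to $p$ contributes about $n h(q)$ to the Hamiltonian, where
\begin{equation*}
    h(q) = \sum_{i=0}^K \beta_i \sum_{u \in V_i} q^{d_u} p^{m_i - d_u}.
\end{equation*}
For a probability measure $\tau$ on $\{0,1\}^2$, let $\tau_1$ and $\tau_2$ be the means of its two coordinates,
and let $\Ent(\tau) = - \sum_z \tau(z) \log \tau(z)$.
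The free energy of a pair of vertices is then
\begin{equation*}
    \Phi(\tau) = h(\tau_1) + h(\tau_2) + \Ent(\tau).
\end{equation*}

\begin{lemma}
\label{lem:cavity}
The unique maximizer of $\Phi$ is $\tau^*$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cavity}]
By subadditivity, $\Ent(\tau) \leq -2I(\tau_1) - 2I(\tau_2)$, with equality exactly when $\tau$ is a product measure.
So it suffices to show that $p$ is the unique maximizer of $h - 2I$.
Let $q \neq p$.
For $m \geq 1$ and $0 \leq d \leq m$, the weighted AM--GM inequality gives
\begin{equation*}
    q^d p^{m-d} - p^m \leq \frac{d}{m} (q^m - p^m),
\end{equation*}
strictly if $0 < d < m$.
For $G_0$ we have $d = m = 1$ and equality holds, so the sign of $\beta_0$ is irrelevant.
Since the degrees of $G_i$ sum to $2 m_i$, we obtain
\begin{equation*}
    (h - 2I)(q) - (h - 2I)(p) \leq 2 \big( L_{\bm\beta}(q) - L_{\bm\beta}(p) \big) \leq 0.
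\end{equation*}
If $K \geq 1$, the first inequality is strict, because $G_1$ has two distinct edges and hence a vertex with $0 < d_u < m_1$.
If $K = 0$, the second is strict, because $L_{\bm\beta}$ is strictly concave.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
By Lemma \ref{lem:cavity} and compactness, there is $\gamma > 0$ such that
\begin{equation}
\label{eq:gap}
    \Phi(\tau) \leq \Phi(\tau^*) - \gamma \qquad \text{whenever } \| \tau - \tau^* \|_1 \geq \eps.
\end{equation}
Let $0 < \delta < \min\{\eps, \eta/2\}$ be a constant to be chosen in terms of $\gamma$, and put $\theta_0 = \min\{\delta, c(\delta)\}$,
with $c(\delta)$ from Corollary \ref{cor:ldp}.
Since $\max g - \min g \leq \theta_0 n^2/2$, that corollary gives
\begin{equation}
\label{eq:tiltedldp}
    \mu^g[(\ball{\delta})^\comp] \leq e^{\theta_0 n^2/2} \, \mu[(\ball{\delta})^\comp] \leq e^{-c(\delta) n^2/2}.
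\end{equation}

Fix $a \neq b$.
Partition $\Omega$ into classes by specifying all edge variables except the $2(n-2)$ which join $\{a,b\}$ to its complement.
Let $Q$ be a class which meets $\ball{\delta}$.
Two matrices in $Q$ differ in at most $4n$ entries, so $Q \subseteq \ball{2\delta} \subseteq \ball{\eta}$ for large $n$.
In particular, $\mu^g[\, \cdot \mid Q]$ is proportional to $e^{H+g}$ on all of $Q$.

Let $x \in Q$ and $\tau = \tau^{ab}(x)$, and consider the homomorphisms $\sigma$ from $G_i$ to $x$.
The number which send no vertex into $\{a,b\}$ depends only on $Q$.
The number which send two or more vertices there is $O(n^{|V_i|-2})$.
To count those with $\sigma(u) = a$ for a given $u \in V_i$, apply Lemma \ref{lem:counting} to $G_i - u$,
with the weight $k \mapsto x_{ak}$ on the neighbors of $u$ and the weight $1$ elsewhere.
The former weight has average $\tau_1 + O(1/n)$, so for large $n$ the count is
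\begin{equation*}
    n^{|V_i|-1} \big( \tau_1^{d_u} p^{m_i - d_u} + O(\delta) \big).
\end{equation*}
The same holds for $\sigma(u) = b$, with $\tau_2$ in place of $\tau_1$.
We sum over $u$ and $i$, and note that $g$ varies by at most $2 \delta n$ on $Q$.
This gives a number $C_Q$, not depending on $x$, such that
\begin{equation*}
    H(x) + g(x) = C_Q + n \big( h(\tau_1) + h(\tau_2) + O(\delta) \big) \qquad \text{for all } x \in Q.
\end{equation*}

There are at most $n^3$ possible values $\tau$ of $\tau^{ab}$.
For each one, the number of $x \in Q$ with $\tau^{ab}(x) = \tau$ is a multinomial coefficient,
equal to $\exp(n \Ent(\tau) + O(\log n))$ by Stirling's formula.
So for large $n$,
\begin{equation*}
    \sum_{x \in Q :\, \tau^{ab}(x) = \tau} e^{H(x) + g(x)} = \Exp{C_Q + n \big( \Phi(\tau) + O(\delta) \big)}.
\end{equation*}
Some possible value lies within $O(1/n)$ of $\tau^*$, and so has $\Phi(\tau) \geq \Phi(\tau^*) - \delta$ for large $n$.
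Comparing with this value and using \eqref{eq:gap}, we find that
\begin{equation*}
    \mu^g \big[ \| \tau^{ab} - \tau^* \|_1 \geq \eps \,\big|\, Q \big] \leq n^3 e^{-n (\gamma - O(\delta))} \leq n^3 e^{-\gamma n/2},
\end{equation*}
once $\delta$ is chosen small enough.
Now average over the classes which meet $\ball{\delta}$, sum over $a$ and $b$, and add \eqref{eq:tiltedldp}.
This gives $\mu^g[\Gamma_\eps^\comp] \leq e^{-c(\delta) n^2/2} + n^5 e^{-\gamma n/2}$, so we may take $\alpha = \gamma/3$.
\end{proof}

\subsection{Contraction between any two good graphs}
\label{sec:contract}

Put $\Psi(q) = \sum_{i=0}^K 2 \beta_i m_i q^{m_i - 1}$, so that $2 L_{\bm\beta}'(q) = \Psi(q) - \log \frac{q}{1-q}$.
The conditions $L_{\bm\beta}'(p) = 0$ and $L_{\bm\beta}''(p) < 0$ become
\begin{equation}
\label{eq:stable}
    \phi(\Psi(p)) = p \qquad \text{and} \qquad p(1-p) \Psi'(p) < 1.
\end{equation}
We first relate $\Psi$ to the derivatives of $H$.
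Let $J_{ee'}(x) = \partial_e \partial_{e'} H(x)$, a symmetric matrix with zero diagonal.

\begin{lemma}
\label{lem:derivatives}
For $e \neq e'$, the function $J_{ee'}$ is nonnegative and increasing on $\Omega$, and is $O(n^{2 - |e \cup e'|})$.
Moreover, if $n \geq 1/\eps$, then for all $x \in \Gamma_\eps$ and all $e$,
\begin{equation*}
    \partial_e H(x) = \Psi(p) + O(\eps)
    \qquad \text{and} \qquad
    \sum_{e'} J_{ee'}(x) = \Psi'(p) + O(\eps).
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:derivatives}]
Let $G = (V,E)$ be one of the graphs $G_i$, and let $m = |E|$.
We have
\begin{equation*}
    N_G(x) = \sum_\sigma \prod_{e \in \sigma(E)} x_e,
\end{equation*}
where $\sigma$ runs over the maps sending adjacent vertices to distinct points, and $\sigma(E)$ is the set of image edges.
The operator $\partial_e$ keeps the monomials containing $x_e$ and deletes that factor from them.
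So $\partial_e \partial_{e'} N_G$ is a sum of $O(n^{|V| - |e \cup e'|})$ monomials, each with coefficient $1$, and it vanishes for $G = G_0$.
As $\beta_i > 0$ for $i \geq 1$, the first assertion follows.

Now let $x \in \Gamma_\eps$ and $e = \{a,b\}$.
Suppose that $F$ is a spanning subgraph of $G$ in which two distinct vertices $u, u'$ are not adjacent.
We claim that the number of homomorphisms from $F$ to $x$ with $u \mapsto a$ and $u' \mapsto b$ is
\begin{equation}
\label{eq:rooted}
    n^{|V|-2} \big( p^{|E(F)|} + O(\eps) \big).
\end{equation}
Indeed, apply Lemma \ref{lem:counting} to $F - \{u,u'\}$.
Give each vertex the weight $1$, $x_{ak}$, $x_{bk}$, or $x_{ak} x_{bk}$, as a function of $k$,
according to whether it is adjacent in $F$ to neither of $u$ and $u'$, only to $u$, only to $u'$, or to both.
By the definition of $\Gamma_\eps$, these weights have averages $1$, $p$, $p$, and $p^2$, up to $O(\eps)$.
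This proves \eqref{eq:rooted}.

Only $O(n^{|V|-3})$ non-injective maps have both $a$ and $b$ in their image.
So these maps may be ignored in \eqref{eq:rooted}, in $\partial_e N_G$, and in $\sum_{e'} \partial_{e'} \partial_e N_G$,
to which each contributes at most $m$.
An injective map with $e \in \sigma(E)$ sends exactly one of the $2m$ oriented edges $(u,u')$ of $G$ to $(a,b)$.
It contributes to $\partial_e N_G(x)$ exactly when it is a homomorphism to $x$ from $G$ with the edge $\{u,u'\}$ deleted.
In $\sum_{e'} \partial_{e'} \partial_e N_G(x)$ we also delete one of the other $m-1$ edges, namely the one sent to $e'$.
Hence \eqref{eq:rooted} gives
\begin{equation*}
    \frac{\partial_e N_G(x)}{n^{|V|-2}} = 2m p^{m-1} + O(\eps),
    \qquad
    \sum_{e'} \frac{\partial_{e'} \partial_e N_G(x)}{n^{|V|-2}} = 2m(m-1) p^{m-2} + O(\eps).
\end{equation*}
Multiplying by $\beta_i$ and summing over $i$ proves the second assertion.
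\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
Let $\eps \in (0,\eta)$ and $x, y \in \Gamma_\eps$.
Changing one edge changes the cut distance by at most $2/n^2$, so $x^{\pm e} \in \ball{\eta}$ for large $n$.
Thus $\mu_e(x) = \phi(\partial_e H(x))$, and likewise for $y$.
By Lemma \ref{lem:derivatives}, both $\partial_e H(x)$ and $\partial_e H(y)$ are within $O(\eps)$ of $\Psi(p)$,
and $\phi'(\Psi(p)) = p(1-p)$ by \eqref{eq:stable}.
The mean value theorem therefore gives a constant $\ell = p(1-p) + O(\eps)$ such that
\begin{equation}
\label{eq:mvt}
    |\mu_e(x) - \mu_e(y)| \leq \ell \, |\partial_e H(x) - \partial_e H(y)| \qquad \text{for all } e.
\end{equation}

The function $\partial_e H$ is increasing on all of $\Omega$, since $J \geq 0$.
Pass from $x$ to $x \cap y$ by deleting the edges $e' \in x \setminus y$ one at a time.
Each deletion lowers $\partial_e H$ by $J_{ee'}(z)$ for some $z \subseteq x$, and $J_{ee'}(z) \leq J_{ee'}(x)$.
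Hence
\begin{equation*}
    \partial_e H(x) - \partial_e H(y) \leq \partial_e H(x) - \partial_e H(x \cap y) \leq \sum_{e' \in x \setminus y} J_{ee'}(x),
\end{equation*}
and the same holds with $x$ and $y$ exchanged.
Together with \eqref{eq:mvt}, this proves the first inequality in \eqref{eq:matrix} for the matrix
\begin{equation*}
    A_{ee'} =
    \begin{cases}
        \ell \, J_{ee'}(x) & \text{if } e' \in x, \\
        \ell \, J_{ee'}(y) & \text{if } e' \notin x.
    \end{cases}
\end{equation*}
By Lemma \ref{lem:derivatives} and the symmetry of $J$, every column of $A$ sums to $p(1-p) \Psi'(p) + O(\eps)$.
By \eqref{eq:stable}, this is at most some $\rho \in (0,1)$ if $\eps$ is small enough.
The bounds on the entries of $A$ also follow from Lemma \ref{lem:derivatives}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and with it the proof of Theorem \ref{thm:winstein}.

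\section{Application: concentration at the Euclidean scale}
\label{sec:l2}

The norm $\|v\|_\infty$ appeared in Theorem \ref{thm:main} because we used constant weights in Theorem \ref{thm:general}.
To do better, we build weights from $v$, its averages around vertices, and its global average.

\begin{theorem}
\label{thm:l2}
In the setting of Theorem \ref{thm:main}, there is $c > 0$, with the same dependence, such that for every $v$-Lipschitz $f : \Omega \to \R$
and every $\lambda \geq 0$,
\begin{equation*}
    \mu[|f - \E_\mu f| > \lambda] \leq 2 \Exp{- \frac{c \lambda^2}{\|v\|_2^2}}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:l2}]
As before we may take $n$ large, since $\lambda^2 / \|v\|_2^2 \leq n^2$ when $\lambda \leq \|v\|_1$.
Keep the constants $\eps, \rho, C_0, \theta_0, \alpha$ of Section \ref{sec:overview}, and put $R = 8 C_0 / (1 - \rho)$.
Given $v$, define
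\begin{equation*}
    r_a = \frac{1}{n} \sum_{e \ni a} v_e,
    \qquad
    \bar{r} = \frac{1}{n} \sum_{a \in [n]} r_a,
    \qquad
    r_e = \sum_{a \in e} r_a,
    \qquad
    w_e = v_e + R \, r_e + R^2 \, \bar{r}.
\end{equation*}
By Cauchy--Schwarz, $\sum_a r_a^2 \leq \frac{2}{n} \|v\|_2^2$.
It follows that $\sum_e r_e^2 \leq 4 \|v\|_2^2$ and $\binom{n}{2} \bar{r}^2 \leq \|v\|_2^2$, and so
\begin{equation}
\label{eq:wnorm}
    \|w\|_2 \leq (1+R)^2 \|v\|_2.
\end{equation}

Let $A$ be any matrix as in Proposition \ref{prop:contract}, and fix $e'$.
Separating the edges which meet $e'$ from those which do not gives
\begin{equation*}
    \sum_e A_{ee'} v_e \leq C_0 (r_{e'} + \bar{r}).
\end{equation*}
For a vertex $k$, the sum $\sum_{e \ni k} A_{ee'}$ is at most $\rho$.
If $k \notin e'$, it is also at most $3 C_0 / n$, since only two edges at $k$ meet $e'$.
Thus
\begin{equation*}
    \sum_e A_{ee'} r_e = \sum_{k \in [n]} r_k \sum_{e \ni k} A_{ee'} \leq \rho \, r_{e'} + 3 C_0 \bar{r}.
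\end{equation*}
Combining these bounds with $\sum_e A_{ee'} \leq \rho$ and $R \geq 1$, we obtain
\begin{equation*}
    \sum_e A_{ee'} w_e \leq (C_0 + \rho R) \, r_{e'} + (C_0 + 3 C_0 R + \rho R^2) \, \bar{r}
    \leq \Big( \rho + \frac{4 C_0}{R} \Big) w_{e'} = \frac{1 + \rho}{2} \, w_{e'}.
\end{equation*}
By \eqref{eq:matrix}, condition \ref{cond:contract} therefore holds on $\Gamma_\eps$ for these weights, with $\kappa = (1-\rho)/2$.

Suppose now that $g$ is $v$-Lipschitz with $\|v\|_\infty \leq \theta_0$.
Then \ref{cond:large} holds with $\xi = e^{-\alpha n}$.
Also, \eqref{eq:wnorm} gives $\langle v, w \rangle \leq (1+R)^2 \|v\|_2^2$ and $\|w\|_1 \leq (1+R)^2 \theta_0 n^2$.
So Theorem \ref{thm:general} provides a constant $C$ such that, for large $n$,
\begin{equation}
\label{eq:mgf}
    \E_\mu \big[ e^{g - \E_\mu g} \big] \leq 2 e^{C \|v\|_2^2}.
\end{equation}

To remove the restriction on $\|v\|_\infty$, let $D = \{ e : v_e > \theta_0 \}$ and $\hat{g}(x) = g(x \setminus D)$.
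Then \eqref{eq:mgf} applies to $\hat{g}$, which is $v \mathbf{1}_{D^\comp}$-Lipschitz, and
\begin{equation*}
    |g - \hat{g}| \leq \sum_{e \in D} v_e \leq \frac{\|v\|_2^2}{\theta_0}.
\end{equation*}
So, after increasing $C$ by $2/\theta_0$, the bound \eqref{eq:mgf} holds for every $v$ and every $v$-Lipschitz $g$.
Apply it to $g = \pm \theta f$ with $\theta = \lambda / (2 C \|v\|_2^2)$.
Markov's inequality gives $\mu[|f - \E_\mu f| > \lambda] \leq 4 \exp(-\lambda^2 / (4 C \|v\|_2^2))$,
and taking a square root as before proves the theorem.
\end{proof}

\end{document}
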